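\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BR}{\mathbb R}
\newcommand{\BT}{\mathbb T}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kr}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}

\title[All solutions and least degree solutions of a Leech problem]
{All solutions and solutions of least McMillan degree of a rational Leech problem}
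\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For stable rational matrix functions $G$ and $K$, a state space formula is derived that parametrizes, in a one-to-one way, all contractive analytic solutions of $GX=K$. Only solvability is assumed. This answers a question of ter Horst. The least McMillan degree of a solution is identified as the least rank of a solution of a linear matrix inequality. Computing this degree is shown to be NP-hard, already for the scalar equation $g_1x_1+g_2x_2=1$. The same holds for scalar Nevanlinna--Pick interpolation.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Let $G$ and $K$ be rational matrix functions, of sizes $m\times p$ and $m\times q$, which are \emph{stable}, that is, analytic on the closure of the open unit disc $\BD$. Write $\sS_{p\times q}$ for the Schur class of $p\times q$ matrix-valued $H^\infty$ functions of norm at most one. A \emph{solution} of the Leech problem is a function $X$ such that
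\begin{equation}\label{Leech}
X\in\sS_{p\times q}\quad\text{and}\quad G(z)X(z)=K(z)\quad(z\in\BD).
\end{equation}
By Leech's theorem \cite[page 107]{RR85}, solutions exist precisely when the Toeplitz operators of $G$ and $K$ satisfy $T_GT_G^*-T_KT_K^*\geq0$. We fix a realization
\begin{equation}\label{real}
\mat{G(z)&K(z)}=\mat{D_1&D_2}+zC(I_n-zA)^{-1}\mat{B_1&B_2}
\end{equation}
in which the eigenvalues of $A$ lie in $\BD$ and the pair $\{C,A\}$ is observable. Any minimal realization will do.

Trent \cite{T13} and ter Horst \cite{tH13} proved that a solvable problem has a rational solution. Frazho, ter Horst and Kaashoek \cite[Theorems 1.1 and 1.2]{FHK} gave a state space formula for one solution, of McMillan degree at most $n$. They construct an auxiliary function $F$ and solve the enlarged problem $G\mat{X&\Psi}=\mat{K&F}$, to which the method of Ball and Trent \cite{BT98} applies with a finite dimensional state space.

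Two questions remained. The first, posed as an open problem in the introduction of \cite{tH13} and raised again in \cite{FHK2}, is whether every solution arises from the enlarged problem. A description of all solutions with rational coefficients was obtained in \cite{FHK2}, following \cite{FHK1}, by another method and only for strictly positive $T_GT_G^*-T_KT_K^*$. The second question is how small the degree of a solution can be. It was noted in \cite{MTNS} that other choices of $F$ may lower it. We answer both questions.

For an $n\times n$ matrix $P$ put
\[
\Delta(P)=\mat{P&0\\0&0}-\mat{A\\C}P\mat{A\\C}^*
+\mat{B_1\\D_1}\mat{B_1\\D_1}^*-\mat{B_2\\D_2}\mat{B_2\\D_2}^*,
\]
and let $\sP=\{P\mid P\geq0,\ \Delta(P)\geq0\}$. For an operator $L$ from a Hilbert space into $\BC^n$ put
\begin{equation}\label{MN}
M_L=\mat{L&B_1\\0&D_1},\qquad N_L=\mat{AL&B_2\\CL&D_2}.
\end{equation}
Then $\Delta(LL^*)=M_LM_L^*-N_LN_L^*$. The least McMillan degree of a rational solution of \eqref{Leech} is denoted by $\mu(G,K)$, and a superscript $+$ denotes the Moore--Penrose inverse.

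\begin{thm}\label{thm1}
The problem \eqref{Leech} is solvable if and only if $\sP$ is not empty. In that case $\sP$ has a largest element $P_{\max}$, and
\begin{equation}\label{mu}
\mu(G,K)=\min\{\rank P\mid P\in\sP\}.
\end{equation}
Moreover, if $P=LL^*\in\sP$, where $L$ has $k=\rank P$ columns, and
\[
M_L^+N_L=\mat{\alpha&\beta\\\gamma&\delta}:\mat{\BC^k\\\BC^q}\to\mat{\BC^k\\\BC^p},
\]
then $\delta+z\gamma(I-z\alpha)^{-1}\beta$ is a solution of degree at most $k$.
\end{thm}

The solution in \cite{FHK} is the one belonging to $P_{\max}$; see Remark \ref{remFHK}. This matrix has the largest rank in $\sP$, but it is the one from which all solutions can be recovered. Factor
\[
P_{\max}=LL^*,\qquad \Delta(P_{\max})=EE^*,\qquad E=\mat{B_3\\D_3},
\]
where $L$ and $E$ are one-to-one and have $d$ and $r$ columns, respectively. Set
\begin{equation}\label{defF}
F(z)=D_3+zC(I_n-zA)^{-1}B_3,\qquad M=M_L,\qquad N=\mat{N_L&E}.
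\end{equation}
Let $V_1$ and $V_2$ be isometries from $\BC^s$ onto $\kr M$ and from $\BC^t$ onto $\kr N$.

\begin{thm}\label{thm2}
Assume that $T_GT_G^*-T_KT_K^*\geq0$. For $Y\in\sS_{s\times t}$ write
\begin{equation}\label{UY}
M^+N+V_1Y(z)V_2^*=\mat{\alpha(z)&\beta_1(z)&\beta_2(z)\\ \gamma(z)&\delta_1(z)&\delta_2(z)}
:\mat{\BC^d\\\BC^q\\\BC^r}\to\mat{\BC^d\\\BC^p},
\end{equation}
and put $X_Y(z)=\delta_1(z)+z\gamma(z)(I-z\alpha(z))^{-1}\beta_1(z)$. Then:
\begin{itemize}
\item[\textup{(i)}] the map $Y\mapsto X_Y$ is a bijection from $\sS_{s\times t}$ onto the set of all solutions of \eqref{Leech}; in particular, the solution is unique if and only if $st=0$;
\item[\textup{(ii)}] $X_Y$ is rational if and only if $Y$ is rational, and then $\deg X_Y\leq d+\deg Y$;
\item[\textup{(iii)}] for each solution $X$ there is exactly one $\Psi$ such that $G\Psi=F$ and $\mat{X&\Psi}\in\sS_{p\times(q+r)}$.
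\end{itemize}
\end{thm}

Item (iii) settles the problem of \cite{tH13} for rational data. Proposition \ref{propH} does so for the nonrational data admitted there.

The matrix $P_{\max}$ maximizes the trace on $\sP$, so it solves a semidefinite program. One would like an efficient procedure for a solution of least degree as well. Our third result rules out a polynomial time algorithm for $\mu(G,K)$, unless $\mathrm P=\mathrm{NP}$. It does so for $m=q=1$ and $p=2$, the smallest size at which a problem with $G\neq0$ can have more than one solution. In the statement all complex numbers have rational real and imaginary parts, written in binary.

\begin{thm}\label{thm3}
Each of the following decision problems is NP-hard. The integer $l$ is part of the input.
\begin{itemize}
\item[\textup{(a)}] Given polynomials $g_1$ and $g_2$, is $\mu(\mat{g_1&g_2},1)\leq l$?
\item[\textup{(b)}] Given finitely many pairs $(z_j,v_j)\in\BD^2$, is there a rational $f\in\sS_{1\times1}$ of degree at most $l$ with $f(z_j)=v_j$ for all $j$?
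\item[\textup{(c)}] Given finitely many pairs $(\zeta_j,\omega_j)$ of points on the unit circle $\BT$, is there a Blaschke product $\varphi$ of degree at most $l$ with $\varphi(\zeta_j)=\omega_j$ for all $j$?
\end{itemize}
Problems \textup{(a)} and \textup{(b)} remain NP-hard for data known to have a solution of degree at most $l+1$ and norm less than one.
\end{thm}

\begin{remark}
The solutions of \eqref{Leech} depend only on the row space of $\mat{G&K}$ over the field $\BC(z)$. Let $\nu$ be the least sum of the row degrees of a polynomial basis of this space; then $\nu\leq\deg\mat{G&K}$, see \cite{F75}. Such a basis has McMillan degree at most $\nu$. Hence Theorems \ref{thm1} and \ref{thm2} can be applied to arbitrary rational data, stable or not, with $n\leq\nu$. Thus $\mu(G,K)\leq\nu$ whenever the problem is solvable. For $G=\mat{I&0}$ and contractive $K$ we have $\mu(G,K)=\nu=\deg K$, so this bound is sharp.
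\end{remark}

Several of our tools are classical. The inequality $\Delta(P)\geq0$ is of Kalman--Yakubovich--Popov type. Rank conditions on such inequalities describe reduced order controllers in $H^\infty$ control \cite{GA94,IS94}, and \eqref{mu} is an analogue of those results with nonstrict inequalities; see also \cite{WT02}. The matrix $P_{\max}$ represents a shorted operator \cite{AT75}. The description of the extensions of an isometry by a Schur class parameter is taken from \cite{AG92,BT98}. What is new in Theorem \ref{thm2} is that one finite matrix accounts for every solution, and for each of them once.

Interpolation with a degree constraint is treated in \cite{BGL01}, and problem (c) in \cite{SW06,B16}. General rank minimization is known to be NP-hard \cite{FHB04}, but this does not decide the special cases above, and we know of no earlier hardness result for them. Static output feedback stabilization, where the unknown is a matrix of unbounded size, was recently proved NP-hard \cite{L26,BS26}. A scalar building block whose admissible parameters lie near two values, as in Lemma \ref{lemcell} below, also occurs in \cite{BS26}. Our reduction is from the subset sum problem. We make no claim about strong NP-hardness or membership in NP.

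Six sections follow this introduction. Section \ref{secreal} relates realizations of solutions to the set $\sP$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{secP1} and \ref{secP2}. Section \ref{secB} contains three lemmas on scalar functions, from which Theorem \ref{thm3} is derived in Section \ref{secP3}. The last section gives two examples.

\medskip\noindent\textbf{Terminology and notation.}
Toeplitz operators act on the Hardy spaces $H^2_k$ of $\BC^k$-valued functions, $S^*$ is the backward shift, and $\deg$ is the McMillan degree. A \emph{system matrix} with state space $\sH$ is an operator
\begin{equation}\label{sys}
U=\mat{\alpha&\beta\\\gamma&\delta}:\mat{\sH\\\BC^q}\to\mat{\sH\\\BC^p},
\end{equation}
and its \emph{transfer function} is $\delta+z\gamma(I-z\alpha)^{-1}\beta$. We use the following standard facts; see \cite{Ando,BT98}. If $U$ is a contraction, then its transfer function is in $\sS_{p\times q}$ and $x\mapsto\gamma(I-z\alpha)^{-1}x$ is a contraction from $\sH$ into $H^2_p$. Every $X\in\sS_{p\times q}$ is the transfer function of a co-isometric $U$, and then
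\begin{equation}\label{dBR}
I-X(z)X(w)^*=(1-z\bar w)\gamma(I-z\alpha)^{-1}(I-\bar w\alpha^*)^{-1}\gamma^*.
\end{equation}
If $X$ is rational, compressing $U$ to a minimal realization gives a contractive system matrix with $\dim\sH=\deg X$. Douglas' lemma \cite{D66} states that $T_1T_1^*\leq T_2T_2^*$ if and only if $T_1=T_2\Gamma$ for a contraction $\Gamma$. For matrices one may take $\Gamma=T_2^+T_1$.

\section{Contractive realizations of solutions}\label{secreal}

Put $\Omega(z)=C(I_n-zA)^{-1}$, and define $W_{obs}:\BC^n\to H^2_m$ by $W_{obs}v=\Omega(\cdot)v$. This operator is one-to-one. With $Z(z)=\mat{z\Omega(z)&I_m}$ we have
\begin{equation}\label{ZM}
Z(z)M_L=\mat{z\Omega(z)L&G(z)},\qquad Z(z)N_L=\mat{\Omega(z)L&K(z)}.
\end{equation}
By observability, a constant vector $v$ with $Z(\cdot)v=0$ is zero.

\begin{lem}\label{lemdirect}
Let $L:\sH\to\BC^n$. Let $U(z)$ be an analytic function on $\BD$ whose values are contractions of the form \eqref{sys} with $M_LU(z)=N_L$. Then $X=\delta+z\gamma(I-z\alpha)^{-1}\beta$ is a solution of \eqref{Leech}.
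\end{lem}

\begin{proof}[\bf Proof]
For fixed $z$, the matrix $X(z)$ is a value of the transfer function of the contraction $U(z)$. Hence $X\in\sS_{p\times q}$. By \eqref{ZM},
\[
z\Omega L\alpha+G\gamma=\Omega L,\qquad z\Omega L\beta+G\delta=K.
\]
The first identity gives $\Omega L=G\gamma(I-z\alpha)^{-1}$, and then the second reads $GX=K$.
\end{proof}

\begin{lem}\label{lemconv}
Let the solution $X$ be the transfer function of a contraction $U$ as in \eqref{sys}. Define $\Lambda:\sH\to H^2_m$ by $(\Lambda x)(z)=G(z)\gamma(I-z\alpha)^{-1}x$, and put
\[
\sX=\{x\in\sH\mid \Lambda x\in\im W_{obs}\}.
\]
Let $L_U:\sX\to\BC^n$ be given by $\Lambda|_{\sX}=W_{obs}L_U$. Then $U$ restricts to a contraction $U_{\sX}:\sX\oplus\BC^q\to\sX\oplus\BC^p$ with transfer function $X$, and
\begin{equation}\label{MUN}
M_{L_U}U_{\sX}=N_{L_U}.
\end{equation}
In particular, $L_UL_U^*\in\sP$.
\end{lem}

\begin{proof}[\bf Proof]
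Since $\Lambda$ is bounded and $\im W_{obs}$ is finite dimensional, $\sX$ is closed and $L_U$ is bounded. The definition of $\Lambda$ and the equation $GX=K$ give
\begin{equation}\label{Lam}
\Lambda=G\gamma+z\Lambda\alpha,\qquad K=G\delta+z\Lambda\beta.
\end{equation}
Apply $S^*$, using $S^*G=W_{obs}B_1$ and $S^*K=W_{obs}B_2$. This yields
\[
\Lambda\alpha=S^*\Lambda-W_{obs}B_1\gamma,\qquad \Lambda\beta=W_{obs}(B_2-B_1\delta).
\]
As $S^*W_{obs}=W_{obs}A$, the space $\sX$ is invariant under $\alpha$ and contains $\im\beta$. So $U_\sX$ is well defined and has transfer function $X$. By \eqref{ZM}, the identities \eqref{Lam} say that $Z(z)(M_{L_U}U_\sX-N_{L_U})=0$ on $\BD$. This proves \eqref{MUN}. Finally,
\begin{equation}\label{defect}
\Delta(L_UL_U^*)=M_{L_U}(I-U_\sX U_\sX^*)M_{L_U}^*\geq0.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{lemmax}
In Lemma \textup{\ref{lemconv}} let $U$ be a co-isometry. If $P\geq0$ and
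\begin{equation}\label{below}
W_{obs}PW_{obs}^*\leq T_GT_G^*-T_KT_K^*,
\end{equation}
then $P\leq L_UL_U^*$.
\end{lem}

\begin{proof}[\bf Proof]
Multiply \eqref{dBR} by $G(z)$ on the left and by $G(w)^*$ on the right, and divide by $1-z\bar w$. The resulting identity of kernels says that $T_GT_G^*-T_KT_K^*=\Lambda\Lambda^*$. By Douglas' lemma, $W_{obs}P^{1/2}=\Lambda\Gamma$ for a contraction $\Gamma$. Then $\im\Gamma\subset\sX$ and $P^{1/2}=L_U\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secP1}

Let $P=LL^*\in\sP$. Then $N_LN_L^*\leq M_LM_L^*$, so $U=M_L^+N_L$ is a contraction with $M_LU=N_L$. Lemma \ref{lemdirect} gives the last statement of the theorem, and with it the inequality $\leq$ in \eqref{mu}.

Conversely, by Lemma \ref{lemconv} any solution $X$ produces an element $L_UL_U^*$ of $\sP$. If $X$ is rational, choose $U$ with $\dim\sH=\deg X$. Then $\rank L_UL_U^*\leq\deg X$, and \eqref{mu} follows.

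It remains to find the largest element. Given $P\in\sP$, put $F_P(z)=Z(z)\Delta(P)^{1/2}$. From \eqref{ZM} we get
\begin{equation}\label{kern}
G(z)G(w)^*-K(z)K(w)^*=(1-z\bar w)\Omega(z)P\Omega(w)^*+F_P(z)F_P(w)^*,
\end{equation}
or equivalently,
\begin{equation}\label{oper}
T_GT_G^*-T_KT_K^*=W_{obs}PW_{obs}^*+T_{F_P}T_{F_P}^*.
\end{equation}
Thus every $P\in\sP$ satisfies \eqref{below}. By Lemmas \ref{lemconv} and \ref{lemmax}, $\sP$ has a largest element, and
\begin{equation}\label{Pmax}
P_{\max}=L_UL_U^*
\end{equation}
for every co-isometric system matrix $U$ of every solution.\qed

\begin{remark}\label{remFHK}
For a minimal realization, \cite[Theorem 1.1]{FHK} gives
\[
T_GT_G^*-T_KT_K^*=W_{obs}P'W_{obs}^*+T_{F'}T_{F'}^*,
\]
where $P'\geq0$ is the matrix called $P_3+P_2-P_1$ there. Here $T_{F'}=T_\Phi^*T_\Theta$, with $\Phi$ outer, $\Theta$ inner, and $\kr T_\Theta^*=\{f\mid T_\Phi^*f\in\im W_{obs}\}$. It follows that $\im T_{F'}\cap\im W_{obs}=\{0\}$. Lemma \ref{lemmax} and \eqref{oper} give
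\[
0\leq W_{obs}(P_{\max}-P')W_{obs}^*\leq T_{F'}T_{F'}^*.
\]
By Douglas' lemma, $P'=P_{\max}$. So the solution in \cite{FHK} is $X_Y$ with $Y=0$.

If $GG^*=KK^*$ on $\BT$, then \eqref{kern} forces $F_P=0$ for all $P\in\sP$, and by \eqref{oper} the set $\sP$ is a single point. In that case this solution has least degree.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{secP2}

We use the notation of \eqref{defF}. Since $MM^*=NN^*$, the matrix $U_0=M^+N$ sends $N^*v$ to $M^*v$. It is therefore a partial isometry with initial space $\im N^*$ and final space $\im M^*$. The argument has four parts.

\smallskip\noindent\textsc{Part 1.} We show that each $X_Y$ is a solution. The matrix $U_Y(z)$ in \eqref{UY} is a contraction, and $MU_Y(z)=N$. Put $\Psi_Y=\delta_2+z\gamma(I-z\alpha)^{-1}\beta_2$. Lemma \ref{lemdirect}, with $\mat{K&F}$ in place of $K$, shows that $\mat{X_Y&\Psi_Y}$ is in the Schur class, $GX_Y=K$, and $G\Psi_Y=F$.

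We also record a realization. Let $\widehat U:\sK\oplus\BC^t\to\sK\oplus\BC^s$ be a contractive system matrix for $Y$. Identify $\BC^t$ with $\kr N$ and $\BC^s$ with $\kr M$ by means of $V_2$ and $V_1$. Then
\begin{equation}\label{couple}
\widehat U\oplus(U_0|_{\im N^*}):(\sK\oplus\BC^d)\oplus\BC^{q+r}\to(\sK\oplus\BC^d)\oplus\BC^p
\end{equation}
is a system matrix with transfer function $\mat{X_Y&\Psi_Y}$. Indeed, eliminating the state in $\sK$ produces $U_Y(z)$, and eliminating the state in $\BC^d$ then produces $\mat{X_Y&\Psi_Y}$. If $Y$ is rational we can take $\dim\sK=\deg Y$. This proves the degree bound in (ii).

\smallskip\noindent\textsc{Part 2.} We show that each solution $X$ is of the form $X_Y$. Apply Lemma \ref{lemconv} to a co-isometric system matrix $U$ of $X$. By \eqref{Pmax} we have $L_UL_U^*=LL^*$. So we may identify $\sX$ with $\sK\oplus\BC^d$, where $\sK=\kr L_U$, in such a way that $L_U=\mat{0&L}$.

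By \eqref{defect} and Douglas' lemma there is a contraction $\Gamma$ with
$E=M_{L_U}(I-U_\sX U_\sX^*)^{1/2}\Gamma$. The operator
\[
\widetilde U=\mat{U_\sX&(I-U_\sX U_\sX^*)^{1/2}\Gamma}
\]
is a contraction, and $\mat{0&M}\widetilde U=\mat{0&N}$, where the zero blocks act on $\sK$. Hence $\widetilde U^*$ sends $M^*v$ to $N^*v$. Thus it maps $\im M^*$ isometrically onto $\im N^*$, and agrees there with $U_0^*$.

A contraction that maps one subspace isometrically onto another maps the orthogonal complement of the first into that of the second. Therefore $\widetilde U$ has the form \eqref{couple} for a contraction $\widehat U$. Let $Y$ be the transfer function of $\widehat U$. The first $q$ columns of the transfer function of $\widetilde U$ form the transfer function of $U_\sX$. So $X=X_Y$.

\smallskip\noindent\textsc{Part 3.} We prove the uniqueness in (iii). First,
\begin{equation}\label{trivial}
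\im T_F\cap\im W_{obs}=\{0\}.
\end{equation}
Indeed, let $T_Fh=W_{obs}v$ with $\|h\|\leq1$. Then $W_{obs}vv^*W_{obs}^*\leq T_FT_F^*$. For $P=P_{\max}$, the identities \eqref{kern} and \eqref{oper} hold with $F$ in place of $F_P$. So $P_{\max}+vv^*$ satisfies \eqref{below}, and $v=0$ by Lemma \ref{lemmax} and \eqref{Pmax}.

Now let $T_Fh=0$. Applying $S^*$ gives $T_FS^*h+W_{obs}B_3h(0)=0$. By \eqref{trivial}, both $T_FS^*h$ and $B_3h(0)$ vanish. Also $D_3h(0)=F(0)h(0)=0$. Since $E$ is one-to-one, $h(0)=0$. Repeating this with $S^*h$ in place of $h$, and so on, we find $h=0$. Hence the columns of $F$ are independent over $\BC(z)$, and $F(\zeta)$ is one-to-one for all but finitely many $\zeta\in\BT$.

Let $\widetilde X=\mat{X&\Psi}$ be as in (iii). By \eqref{kern} we have $GG^*=KK^*+FF^*$ on $\BT$, so $G(I-\widetilde X\widetilde X^*)G^*=0$ almost everywhere. The middle factor is nonnegative. Therefore $G^*=\widetilde X\widetilde X^*G^*=XK^*+\Psi F^*$, and
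\[
\Psi=(G^*-XK^*)F(F^*F)^{-1}\quad\text{a.e.\ on }\BT.
\]
Thus $X$ determines $\Psi$, and $\Psi$ is rational if $X$ is.

\smallskip\noindent\textsc{Part 4.} We recover $Y$ from $X_Y$. Splitting off the state space $\BC^d$, write
\[
U_0=\mat{\alpha_0&\beta_0\\\gamma_0&\delta_0},\qquad V_1=\mat{\beta'\\\delta'},\qquad V_2^*=\mat{\gamma'&\delta''},
\]
and define
\[
\mat{\Sigma_{11}&\Sigma_{12}\\\Sigma_{21}&\Sigma_{22}}(z)=\mat{\delta_0&\delta'\\\delta''&0}
+z\mat{\gamma_0\\\gamma'}(I-z\alpha_0)^{-1}\mat{\beta_0&\beta'}.
\]
The system matrix of this function is unitary. So the function is rational and inner, and $\|\Sigma_{22}(z)\|\leq|z|$. We have
\begin{equation}\label{Red}
\mat{X_Y&\Psi_Y}=\Sigma_{11}+\Sigma_{12}Q\Sigma_{21},\qquad Q=Y(I-\Sigma_{22}Y)^{-1}.
\end{equation}
Indeed, both sides of the first identity express $y$ in terms of $u$ in the equations
\[
x=z(\alpha_0x+\beta_0u+\beta'v),\quad y=\gamma_0x+\delta_0u+\delta'v,\quad v=Y(z)(\gamma'x+\delta''u).
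\]
If $x\in\BC^d$ and $x\oplus0\in\kr M$, then $Lx=0$. If $x\oplus0\in\kr N$, then $ALx=0$ and $CLx=0$, so $Lx=0$ by observability. In both cases $x=0$. Hence $\Sigma_{12}(0)=\delta'$ is one-to-one and $\Sigma_{21}(0)=\delta''$ is onto.

So $\Sigma_{12}$ has a rational left inverse and $\Sigma_{21}$ has a rational right inverse. By Part 3 and \eqref{Red}, the function $X_Y$ determines $Q$, and hence $Y=(I+Q\Sigma_{22})^{-1}Q$. The same formulas show that $Y$ is rational if $X_Y$ is. This completes the proof.\qed

\medskip
The construction in \cite{tH13} also applies to nonrational data. There the existence of $\Psi$ has the following direct proof. We write $H_G$ for the Hankel operator of $G$, so that $\kr H_G^*=\{h\in H^2_m\mid G^*h\in H^2_p\}$.

\begin{prop}\label{propH}
Let $G$ and $K$ be matrix-valued $H^\infty$ functions with $GG^*-KK^*=\Phi^*\Phi$ a.e.\ on $\BT$, where $\Phi$ is outer. Let $\sN$ be the closure of $\im H_G+\im H_K$, let $\Theta$ be inner with $\kr T_\Theta^*=\{f\mid T_\Phi^*f\in\sN\}$, and put $F=\Phi^*\Theta$. Then for each solution $X$ of \eqref{Leech} there is a $\Psi$ such that $G\Psi=F$ and $\mat{X&\Psi}$ is in the Schur class.
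\end{prop}

\begin{proof}[\bf Proof]
On $\BT$ put $D=(I-XX^*)^{1/2}$ and $J=DG^*\Phi^+$. Since $GD^2G^*=\Phi^*\Phi$, we have $J\Phi=DG^*$ and $J^*J=\Phi\Phi^+$. Hence $\Psi=DJ\Theta$ satisfies $\Psi\Psi^*\leq I-XX^*$ and $G\Psi=\Phi^*J^*J\Theta=F$. For $h\in H^2_m\ominus\sN$,
\[
DJ\Phi h=G^*h-XK^*h\in H^2_p.
\]
The functions $\Phi h$ of this kind are dense in $\im T_\Theta$. So multiplication by $DJ$ maps $\im T_\Theta$ into $H^2_p$, and $\Psi$ is analytic.
\end{proof}

\section{Blaschke products and atomic measures}\label{secB}

This section and the next do not use the matrices introduced above, and some letters are reassigned. In particular, $N$ is now a large integer. All constants implied by the symbol $O$ are absolute.

The first lemma replaces a Schur function by a Blaschke product without raising the degree. The nodes are allowed to move slightly.

\begin{lem}\label{lemround}
Let $f\in\sS_{1\times1}$ be rational, let $0<\eps<1$, and let $f(\zeta_j)=(1-\eps)\omega_j$ for finitely many $\zeta_j,\omega_j\in\BT$. Then there are a Blaschke product $\varphi$ with $\deg\varphi\leq\deg f$ and points $\zeta_j'\in\BT$ such that
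\[
|\zeta'_j-\zeta_j|<3\sqrt\eps,\qquad|\varphi(\zeta_j')-\omega_j|<3\sqrt\eps.
\]
\end{lem}

\begin{proof}[\bf Proof]
Let $U$ as in \eqref{sys} be a minimal contractive system matrix for $f$. Put $x_j=\zeta_j(I-\zeta_j\alpha)^{-1}\beta$ and $u_j=x_j\oplus1$. Then $Uu_j=\bar\zeta_jx_j\oplus(1-\eps)\omega_j$. Write $U=V|U|$ with $V$ unitary. Since $(I-|U|)^2\leq I-|U|^2$,
\[
\|(V-U)u_j\|^2\leq\|u_j\|^2-\|Uu_j\|^2\leq2\eps.
\]
With the unitary matrix $J_j=\bar\zeta_jI\oplus\omega_j$ this gives
\begin{equation}\label{approx}
\|(J_j^*V-I)u_j\|<3\sqrt\eps\,\|u_j\|.
\end{equation}
Perturb $V$ to a unitary matrix with simple spectrum, none of whose eigenvectors has last coordinate zero. The perturbation can be taken so small that \eqref{approx} persists. Now the upper left block of $V$ has no eigenvalue on $\BT$, since a corresponding eigenvector $x$ would give an eigenvector $x\oplus0$ of $V$. The transfer function $\varphi$ of $V$ is a Blaschke product with $\deg\varphi\leq\deg f$.

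By \eqref{approx}, the unitary matrix $J_j^*V$ has an eigenvalue $\lambda_j$ with $|\lambda_j-1|<3\sqrt\eps$. A corresponding eigenvector cannot have last coordinate zero, so we may write it as $x\oplus1$. Then $V(x\oplus1)=\lambda_j\bar\zeta_jx\oplus\lambda_j\omega_j$. This means that $\varphi(\bar\lambda_j\zeta_j)=\lambda_j\omega_j$. Take $\zeta'_j=\bar\lambda_j\zeta_j$.
\end{proof}

Fix $b>0$ and put $c(x)=(x-i)/(x+i)$, with $c(\infty)=1$. Let $\sigma$ be a positive measure of total mass $b$ on $\BR\cup\{\infty\}$, consisting of $l$ atoms $t_\nu$ with masses $\sigma_\nu$. Put $\tau_\nu=c(t_\nu)$. By the Herglotz representation, the formula
\begin{equation}\label{Herg}
\frac{1+z\varphi_\sigma(z)}{1-z\varphi_\sigma(z)}=\sum_\nu\frac{\sigma_\nu}{b}\,\frac{\tau_\nu+z}{\tau_\nu-z}
\end{equation}
defines a bijection $\sigma\mapsto\varphi_\sigma$ from these measures onto the Blaschke products of degree $l-1$. Define
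\[
g_\sigma(x)=\sum_{t_\nu\neq\infty}\frac{\sigma_\nu}{t_\nu-x},\qquad
\omega(x,y)=\frac{c\big(x+(1+x^2)y/b\big)}{c(x)}.
\]
For $z=c(x)$ and $\tau=c(t)$ one has $i(\tau+z)/(\tau-z)=x+(1+x^2)/(t-x)$. Also $c^{-1}(w)=i(1+w)/(1-w)$. Therefore
\begin{equation}\label{dict}
g_\sigma(x)=y\iff\varphi_\sigma(c(x))=\omega(x,y)\qquad(x\in\BR,\ y\in\BR\cup\{\infty\}).
\end{equation}

\begin{lem}\label{lemext}
Let $0<\theta\leq1$. Assume that $\sigma_\nu\geq b\theta$ for all $\nu$, and that the points $\tau_\nu$ are at least $2\theta$ apart. If $1\leq\lambda\leq1+\theta^3/40$, then $\varphi_\sigma$ is analytic for $|z|\leq\lambda$, and there
\[
|\varphi_\sigma(z)|\leq\exp\big(40\,l(\lambda-1)\theta^{-3}\big).
\]
\end{lem}

\begin{proof}[\bf Proof]
Put $s_\nu=\sigma_\nu/b$ and $\psi=z\varphi_\sigma$. By \eqref{Herg}, $\psi=1-1/w$, where $w(z)=\sum s_\nu\tau_\nu/(\tau_\nu-z)$. In particular, $|w|\geq1/2$ on $\BT$. Let $z\in\BT$ differ from all $\tau_\nu$, and let $\tau_1$ be the one nearest to $z$. The others are at distance at least $\theta$ from $z$. Hence
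\[
\frac{s_1}{|\tau_1-z|}\leq|w|+\frac1\theta\leq\frac{3|w|}{\theta},\qquad
|w'|\leq\frac{s_1}{|\tau_1-z|^2}+\frac1{\theta^2}\leq\frac{13|w|^2}{\theta^3}.
\]
Thus $|\psi'|\leq20\theta^{-3}$ on $\BT$. On $\BT$ we also have $|\psi'(z)|=\sum(1-|a|^2)/|z-a|^2$, summed over the zeros $a$ of $\psi$. So each zero satisfies $(1+|a|)/(1-|a|)\leq20\theta^{-3}$, and consequently $1-|a|\lambda\geq(1-|a|)/2$. For $|z|\leq\lambda$ the modulus of the corresponding Blaschke factor is at most
\[
\frac{\lambda-|a|}{1-|a|\lambda}=1+\frac{(\lambda-1)(1+|a|)}{1-|a|\lambda}\leq1+40(\lambda-1)\theta^{-3}.\qedhere
\]
\end{proof}

The next lemma is the source of the discrete choice in the reduction. Put
\[
e_1=e_2=1,\qquad e_{-1}=e_{-2}=2.
\]

\begin{lem}\label{lemcell}
The following holds for all sufficiently large $N$. Let
\[
h(x)=\sum_\nu\frac{\rho_\nu x}{x-t_\nu}
\]
be a sum of at most three terms, with $\rho_\nu>0$, $t_\nu\in\BR$, $t_0=0$, and $\kappa=\sum\rho_\nu\leq N$. Assume that for $j=\pm1,\pm2$ there are real $x_j$ with
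\[
|x_j-j|\leq N^{-10},\qquad|h(x_j)-e_j|\leq N^{-10}.
\]
Then there are exactly three terms, and $\kappa$ is within $1/N$ of $1$ or of $2$.
\end{lem}

\begin{proof}[\bf Proof]
If there are fewer than three terms, add terms with $\rho_\nu=t_\nu=0$. Then $h=u/v$, where
\[
v=(x-t_1)(x-t_2),\qquad u=\rho_0v+\rho_1x(x-t_2)+\rho_2x(x-t_1).
\]
Let $Q\geq1$ be the largest modulus of a coefficient of $v$. Then $|t_1|,|t_2|\leq2Q$. So the coefficients of $u$ are $O(NQ)$, and the leading one is $\kappa$. The hypothesis gives $u(j)-e_jv(j)=O(N^{-9}Q)$. Hence, coefficientwise,
\begin{equation}\label{uv}
\begin{aligned}
u-v&=(\kappa-1)(x-1)(x-2)+O(N^{-9}Q),\\
u-2v&=(\kappa-2)(x+1)(x+2)+O(N^{-9}Q).
\end{aligned}
\end{equation}
Subtracting, we get $v=x^2-3(2\kappa-3)x+2+O(N^{-9}Q)$. It follows that $Q=O(N)$, so all these errors are $O(N^{-8})$. In particular, $t_1t_2=v(0)>0$. Thus no term was added.

Let $\operatorname{Res}$ denote the resultant of two polynomials of formal degree two. It is a quartic form in the coefficients, and it is unchanged when a constant multiple of one polynomial is added to the other, or when one of them changes sign. Therefore
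\[
\operatorname{Res}(u-v,u-2v)=\operatorname{Res}(u,v)=u(t_1)u(t_2)=-\rho_1\rho_2t_1t_2(t_1-t_2)^2\leq0.
\]
By \eqref{uv} the left hand side is $72(\kappa-1)^2(\kappa-2)^2+O(N^{-5})$. So $(\kappa-1)(\kappa-2)=O(N^{-5/2})$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{secP3}

The subset sum problem is NP-complete \cite{GJ79}. Its input consists of positive integers $a_1,\dots,a_k$ and $a\leq\sum a_\ell$, and it asks whether $a$ is the sum of some of the $a_\ell$. With $b=a+\sum a_\ell$, the question is whether
\begin{equation}\label{SS}
b=\sum_{\ell=1}^k\kappa_\ell a_\ell\quad\text{for some }\kappa_1,\dots,\kappa_k\in\{1,2\}.
\end{equation}
Let $N$ be the larger of $2\sum a_\ell$ and a sufficiently large absolute integer constant. Then $b\leq N$ and $k\leq N$. Put
\[
\eta=N^{-11},\qquad T=N^{13},\qquad\eps=N^{-202},\qquad\lambda=1+N^{-300},
\]
and let $h_{\pm1}=e_{\pm1}-7\eta$ and $h_{\pm2}=e_{\pm2}-5\eta$. For $1\leq\ell\leq k$ and $-2\leq j\leq2$ define
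\begin{gather*}
x_{\ell j}=\ell T+j,\qquad y_{\ell0}=\infty,\qquad y_{\ell j}=-a_\ell h_j/j\quad(j\neq0),\\
\zeta_{\ell j}=c(x_{\ell j}),\quad\omega_{\ell j}=\omega(x_{\ell j},y_{\ell j}),\quad
z_{\ell j}=\zeta_{\ell j}/\lambda,\quad v_{\ell j}=(1-\eps)\omega_{\ell j}.
\end{gather*}
The numbers in the last line are the data for problems (c) and (b). They have rational real and imaginary parts, and can be computed in time polynomial in $k$ and $\log N$. In all three problems we take $l=3k-1$. Again there are four parts.

\smallskip\noindent\textsc{Part 1.} Let $\kappa_\ell\in\{1,2\}$ be such that $b_0=b-\sum\kappa_\ell a_\ell\geq0$. We construct a measure $\sigma$ of mass $b$ with
\begin{equation}\label{interp}
g_\sigma(x_{\ell j})=y_{\ell j}\quad\text{for all }\ell,j.
\end{equation}
It will have $3k$ atoms if $b_0=0$, and $3k+1$ atoms otherwise.

Fix $\ell$. Write $\kappa=\kappa_\ell$ and $\chi=3-2\kappa\in\{1,-1\}$. Then $e_{\chi\nu}=\kappa$ and $e_{-\chi\nu}=\kappa+\chi$ for $\nu=1,2$. Let $\xi_\ell=(s_1,s_2,w_1,w_2)$ range over the closed cube of side one centered at $\xi_\ell^0=(6,6,-\chi,-\chi)$. Put
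\[
\rho_\nu=\eta s_\nu,\quad t_\nu=-\chi\nu(1+\eta s_\nu/w_\nu)\quad(\nu=1,2),\qquad
\rho_0=\kappa-\rho_1-\rho_2,\quad t_0=0.
\]
Place the masses $a_\ell\rho_\nu$ at the points $\ell T+t_\nu$. Do this for each $\ell$, and place the mass $b_0$ at the origin. The resulting measure $\sigma$ is positive and has mass $b$. It satisfies \eqref{interp} for $j=0$, and has no atom at the other nodes.

Consider the $\ell$-th group and the function
\[
h(x)=\sum_{\nu=0}^2\frac{\rho_\nu x}{x-t_\nu}=\kappa+\sum_{\nu=1}^2\frac{\rho_\nu t_\nu}{x-t_\nu}.
\]
Substitution gives, uniformly on the cube,
\begin{equation}\label{lin}
\begin{aligned}
\eta^{-1}(\kappa-h(\chi))&=\tfrac12s_1+\tfrac23s_2+O(\eta),\\
\eta^{-1}(\kappa-h(2\chi))&=\tfrac13s_1+\tfrac12s_2+O(\eta),\\
\kappa-h(-\chi\nu)&=w_\nu+O(\eta)\qquad(\nu=1,2).
\end{aligned}
\end{equation}
The atoms outside this group contribute $O(b/T)=O(N^{-12})$ to $g_\sigma(x_{\ell j})$. So for $j\neq0$ condition \eqref{interp} reads $h(j)+O(N^{-12})=h_j$. If each $h(j)$ is replaced by $h_j$, the left hand sides of \eqref{lin} become $7$, $5$ and $-\chi+O(\eta)$. Up to $O(\eta)$, these are the values of the linear parts at $\xi_\ell^0$.

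Hence \eqref{interp} is equivalent to a system
\[
J(\xi_\ell-\xi_\ell^0)=r_\ell(\xi_1,\dots,\xi_k)\quad(1\leq\ell\leq k),\qquad
J=\mat{1/2&2/3\\1/3&1/2}\oplus I_2,
\]
where the $r_\ell$ are continuous and $O(1/N)$ on the product of the cubes. The matrix $J$ is invertible. For large $N$ the map $(\xi_\ell)\mapsto(\xi_\ell^0+J^{-1}r_\ell)$ sends this product into itself. Brouwer's fixed point theorem gives the required $\sigma$.

By \eqref{dict}, $\varphi_\sigma(\zeta_{\ell j})=\omega_{\ell j}$. The choice $\kappa_1=\dots=\kappa_k=1$ is always allowed, and gives $\deg\varphi_\sigma=3k$. If \eqref{SS} holds, we obtain $\deg\varphi_\sigma=3k-1$.

\smallskip\noindent\textsc{Part 2.} Let $\varphi$ be a Blaschke product of degree at most $3k-1$, and assume that there are $\zeta'_{\ell j}\in\BT$ with
\begin{equation}\label{near}
|\zeta'_{\ell j}-\zeta_{\ell j}|\leq N^{-100},\qquad|\varphi(\zeta'_{\ell j})-\omega_{\ell j}|\leq N^{-100}.
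\end{equation}
We prove that \eqref{SS} holds. Write $\varphi=\varphi_\sigma$, where $\sigma$ has mass $b$ and at most $3k$ atoms.

First we translate \eqref{near} to the real line, omitting the indices. Put $x'=c^{-1}(\zeta')$, $u=c^{-1}(\zeta\omega)$ and $u'=c^{-1}(\zeta'\varphi(\zeta'))$. By \eqref{dict},
\[
y=\frac{b(u-x)}{1+x^2},\qquad g_\sigma(x')=\frac{b(u'-x')}{1+x'^2}.
\]
The derivative of $c^{-1}$ at $c(x)$ has modulus $(1+x^2)/2$. Since $|x|\leq N^{14}$, we get $x'-x=O(N^{-72})$. For $j\neq0$ we have $u=O(N^{28})$, so $u'-u=O(N^{-44})$ and $g_\sigma(x')-y=O(N^{-43})$. For $j=0$ we have $\zeta\omega=1$, so $|u'|\geq N^{100}/2$. In particular,
\[
|x'_{\ell j}-x_{\ell j}|\leq N^{-12},\qquad|g_\sigma(x'_{\ell0})|\geq N^{12},\qquad
|g_\sigma(x'_{\ell j})-y_{\ell j}|\leq N^{-12}\quad(j\neq0).
\]
As $b\leq N$, the middle inequality implies that $\sigma$ has an atom $p_\ell$ within $2N^{-11}$ of $\ell T$.

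Let $\sigma^{(\ell)}$ be the restriction of $\sigma$ to $[\ell T-T/3,\ell T+T/3]$. These intervals are disjoint. The rest of $\sigma$ contributes $O(N^{-12})$ to $g_\sigma(x'_{\ell j})$. Put
\[
h(x)=-\frac{x}{a_\ell}\,g_{\sigma^{(\ell)}}(p_\ell+x),\qquad x_j=x'_{\ell j}-p_\ell\quad(j\neq0).
\]
Then $x_j=j+O(N^{-11})$ and $h(x_j)=e_j+O(N^{-11})$. The function $h$ is a sum of terms $\rho_\nu x/(x-t_\nu)$, one for each atom of $\sigma^{(\ell)}$. One $t_\nu$ is zero, and $a_\ell\sum\rho_\nu$ is the mass of $\sigma^{(\ell)}$.

By Lemma \ref{lemcell}, each $\sigma^{(\ell)}$ has at least three atoms. So each has exactly three, and $\sigma$ has no others. By the same lemma, the mass of $\sigma^{(\ell)}$ is within $a_\ell/N$ of $\kappa_\ell a_\ell$ for some $\kappa_\ell\in\{1,2\}$. Summing gives $|b-\sum\kappa_\ell a_\ell|\leq1/2$. Both numbers are integers, so \eqref{SS} holds.

Parts 1 and 2 show that problem (c) is NP-hard.

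\smallskip\noindent\textsc{Part 3.} We turn to problem (b). The atoms of a measure $\sigma$ from Part 1 have mass at least $\eta$, lie in $[0,N^{14}]$, and are at least $1/2$ apart. So Lemma \ref{lemext} applies with $\theta=N^{-30}$. It gives $|\varphi_\sigma(z)|\leq1+\eps/2$ for $|z|\leq\lambda$. Therefore $f(z)=(1-\eps)\varphi_\sigma(\lambda z)$ satisfies
\begin{equation}\label{NP}
f(z_{\ell j})=v_{\ell j}\quad\text{for all }\ell,j,
\end{equation}
and $\|f\|_\infty\leq1-\eps/2$. Such an $f$ always exists with degree $3k$, and it exists with degree $3k-1$ if \eqref{SS} holds.

Conversely, let $f\in\sS_{1\times1}$ have degree at most $3k-1$ and satisfy \eqref{NP}. Apply Lemma \ref{lemround} to $f(z/\lambda)$. Since $3\sqrt\eps\leq N^{-100}$, we obtain \eqref{near}. So \eqref{SS} holds by Part 2.

\smallskip\noindent\textsc{Part 4.} Finally we treat problem (a). Let $g_2$ be the polynomial of degree less than $5k$ with $g_2(z_{\ell j})=1/v_{\ell j}$. Let $\Gamma$ be the sum of the moduli of the real and imaginary parts of its coefficients. Put
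\[
g_1(z)=\frac{2(1+\Gamma)}{\eps(1-1/\lambda)^{5k}}\prod_{\ell,j}(z-z_{\ell j}).
\]
Both polynomials can be computed in polynomial time. On $\BT$ we have $|g_2|\leq\Gamma$ and $|g_1|\geq2(1+\Gamma)/\eps$.

Let $X$ be a solution of \eqref{Leech} for $G=\mat{g_1&g_2}$ and $K=1$, with $\deg X\leq3k-1$. Its second entry is a Schur function of degree at most $3k-1$ which satisfies \eqref{NP}. By Part 3, \eqref{SS} holds.

Conversely, let $f$ be one of the functions constructed in Part 3, and put
\[
X=\mat{(1-g_2f)/g_1\\f}.
\]
By \eqref{NP} this function is analytic on the closed disc. Moreover, $GX=1$ and $\|X\|_\infty^2\leq\eps^2/4+(1-\eps/2)^2<1$. Write $f=u/v$, with polynomials $u$ and $v$ of degree at most $\deg f$. Then $(v-g_2u)/g_1$ is a polynomial of degree less than $\deg f$. So $X$ is a column of polynomials of degree at most $\deg f$, divided by $v$. Hence $\deg X\leq\deg f$.

Thus there is always a solution of degree at most $3k$ and norm less than one, and $\mu(G,1)\leq3k-1$ if and only if \eqref{SS} holds.\qed

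\section{Examples}\label{secex}

In both examples $n=1$, $A=0$ and $C=1$. First take
\[
G(z)=\mat{1&z},\qquad K(z)=\tfrac12(1+z).
\]
Then
\[
\Delta(P)=\mat{\frac34+P&-\frac14\\[2pt]-\frac14&\frac34-P},\qquad\sP=[0,1/\sqrt2].
\]
Theorem \ref{thm1} assigns to $P\in\sP$ the solution
\[
X(z)=\frac1{2(1+P)}\mat{1+P+Pz\\1}.
\]
The solution of \cite{FHK} corresponds to $P=1/\sqrt2$ and has degree one. The choice $P=0$ gives a constant solution.

Next take
\[
G(z)=\mat{\sqrt3&z},\qquad K(z)=1+z.
\]
On $\BT$ we have $GG^*-KK^*=|1-z|^2$. So $T_GT_G^*-T_KT_K^*$ is not strictly positive, and \cite{FHK2} does not apply. Here $\det\Delta(P)=-(P-1)^2$ and $\sP=\{1\}$. We may take $F(z)=z-1$ and
\[
M=\mat{1&0&1\\0&\sqrt3&0},\quad N=\mat{0&1&1\\1&1&-1},\quad
V_1=\frac1{\sqrt2}\mat{1\\0\\-1},\quad V_2=\frac1{\sqrt6}\mat{2\\-1\\1}.
\]
With $w=Y/\sqrt3$, Theorem \ref{thm2} shows that the solutions are exactly the functions
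\[
X(z)=\frac1{2(1-zw(z))}\mat{(2+z-3zw(z))/\sqrt3\\1+w(z)-2zw(z)},\qquad
w\in H^\infty,\quad\|w\|_\infty\leq\frac1{\sqrt3}.
\]

\end{document}
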